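\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Pe}{{\rm Pe}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Optimal suppression of Taylor dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poiseuille flow in a pipe multiplies the diffusivity of a solute by a factor
of order $\Pe^2$, where $\Pe$ is the P\'eclet number. We find how small
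stirring can make this factor when the flux and the no-slip condition are
kept and the viscous dissipation is bounded. The optimal order is
$(\log\Pe)^2$, and any fixed surplus of power over Poiseuille flow, however
small, suffices to reach it. We also show that a H\"older continuous flow can
keep the factor bounded precisely for H\"older exponents below $1/2$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega=\RR_z\times\Sigma$ be a pipe whose cross-section
$\Sigma\subset\RR^2$ is a bounded simply connected domain with smooth boundary.
By a \emph{flow} we mean a continuous velocity field $u(t,x)$ on
$\overline\Omega$, periodic in $t$ and in $z$ with arbitrary periods, such that
\[
\Div u=0,\qquad u|_{\partial\Omega}=0,\qquad \langle u_z\rangle=1 .
\]
Here $\langle\cdot\rangle$ is the average over a period in space and time.
A solute with molecular diffusivity $\kappa=1/\Pe$ spreads along the pipe, at
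long times, with the effective diffusivity
\[
D=\kappa\big(1+\cT(u,\Pe)\big),\qquad
\cT(u,\Pe):=\langle|\nabla\chi|^2\rangle ,
\]
where $\chi$ is the periodic solution of the cell problem (see \cite{MK})
\begin{equation}\label{e:cell}
\partial_t\chi+u\cdot\nabla\chi+\kappa\Delta\chi=1-u_z,\qquad
\partial_n\chi|_{\partial\Omega}=0 .
\end{equation}

Taylor \cite{Ta} and Aris \cite{Ar} showed that $\cT$ is a constant multiple
of $\Pe^2$ for Poiseuille flow, equal to $\Pe^2/48$ when $\Sigma$ is the unit
disc. This \emph{Taylor dispersion} limits the resolution of chromatography,
and much work has gone into reducing it by secondary flows -- see
Bryden--Brenner \cite{BB}, Stroock et al.\ \cite{St}, Zhao--Bau \cite{ZB} and
Westerbeek et al.\ \cite{We}. For a chaotic flow in a twisted pipe,
Jones--Young \cite{JY} found, by non-rigorous methods, that $\cT$ is of order
$\Pe\log\Pe$. The same order is predicted for porous media by Saffman
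\cite{Sa} and Koch--Brady \cite{KB}. In both settings the logarithm comes from
the slow fluid next to the wall.

This leaves the question of how small $\cT$ can be made, and at what cost. We
answer it, up to constant factors, with the cost measured by viscous
dissipation. Let $u_{\rm P}=w_{\rm P}e_z$ be Poiseuille flow, so that
$\Delta w_{\rm P}$ is constant, $w_{\rm P}|_{\partial\Sigma}=0$ and
$\langle w_{\rm P}\rangle=1$. The \emph{excess dissipation} of a flow is
\begin{equation}\label{e:P}
\cP(u):=\langle|\nabla u|^2\rangle-\langle|\nabla u_{\rm P}|^2\rangle
=\langle|\nabla(u-u_{\rm P})|^2\rangle\in[0,\infty].
\end{equation}

\begin{theo}\label{t:1}
For each $P_0>0$ there exists $C=C(\Sigma,P_0)$ such that for all $P\geq P_0$
and $\Pe>0$,
\[
\frac1{CP}\log^2\Big(1+\frac{\Pe}P\Big)\ \leq\
\inf_{\cP(u)\leq P}\cT(u,\Pe)\ \leq\
\frac CP\log^2\Big(1+\frac{\Pe}P\Big).
\]
The upper bound remains true if the infimum is taken over smooth steady flows.
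\end{theo}

Thus one percent of additional power is enough to replace $\Pe^2$ by
$C(\log\Pe)^2$, and no fixed amount of power gives a smaller order, even with
time-periodic stirring. A smooth steady flow solves the Navier--Stokes
equations with a suitable body force, and the power needed to drive it is the
viscosity times $\langle|\nabla u|^2\rangle$. The flows in the theorem depend
on $\Pe$, and for $\Pe\geq P$ their finest scale is
$P^{-1/3}\Pe^{-2/3}$. We make no claim about their stability.

The upper bound is obtained by solving the cell problem without its viscous
term. Suppose that $u$ is steady and that for some periodic function $\eta$,
\begin{equation}\label{e:exact}
u\cdot\nabla(z+\eta)=1 .
\end{equation}
Then all fluid particles have the same mean axial speed, and
$\cT\leq4\langle|\nabla\eta|^2\rangle$ for every $\Pe$ (Lemma~\ref{l:cell}).
The no-slip condition and Hardy's inequality prevent $u$ and $\eta$ from both
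lying in $H^1$, but only by a logarithm. We construct solutions of
\eqref{e:exact} which miss $H^1$ by no more than that. They consist of rolls
which become finer towards the wall, with a change of direction between
consecutive generations. The change of direction makes the left-hand side of
\eqref{e:exact} positive away from isolated points. After these points are
dealt with, a change of variables makes it equal to~$1$.

Earlier rigorous work has concentrated on the opposite extreme, that is, on
deciding when $\cT$ has the maximal order $\Pe^2$ -- see
Mezi\'c--Brady--Wiggins \cite{MBW} and Zlato\v s \cite{Zl}. We know of no
previous bounds with the optimal order for the minimization problem. Its
formulation is modelled on the wall-to-wall heat transport problem of
Hassanzadeh--Chini--Doering \cite{HCD}. For that problem Tobasco--Doering
\cite{TD,DT} constructed planar branching flows which are optimal up to a
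logarithm. Following computations of Motoki--Kawahara--Shimizu \cite{MKS},
Kumar \cite{Ku} removed the logarithm by branching in three dimensions.
Problems with internal sources were treated by Tobasco \cite{To} and
Song--Fantuzzi--Tobasco \cite{SFT}.

We take from these papers the idea of branching towards the wall and the use
of the third dimension. The difference is that our wall is insulating, while
the source $1-u_z$ is equal to $1$ on it. The source therefore has to be
balanced by advection at every point outside of a very thin layer, and this
cannot be done by a flow confined to a system of separate tubes. Handing over
from one oscillating mode to a perpendicular one goes back to the
counterexamples to unique continuation of Pli\'s \cite{Pl} and Miller
\cite{Mi}. The normalization of a positive density by a diffeomorphism is
Moser's idea \cite{Mo}, and we use the triangular map of Knothe \cite{Kn}.

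The same construction shows how dispersion depends on the regularity of a
fixed flow. We write $C^\beta$ for $C^{0,\beta}(\overline\Omega)$ when
$0<\beta\leq1$ and for $C^{1,\beta-1}(\overline\Omega)$ when $1<\beta\leq2$,
and put
\[
E_\beta(\Pe):=\begin{cases}
1,&\beta<1/2,\\
\log\Pe,&\beta=1/2,\\
\Pe^{(2\beta-1)/(\beta+1)},&\beta>1/2.
\end{cases}
\]

\begin{theo}\label{t:2}
1. For each $\beta\in(0,1)$ there exist a steady flow $u\in C^\beta$ and a
constant $C$ such that $\cT(u,\Pe)\leq CE_\beta(\Pe)$ for all $\Pe\geq2$.

2. For each $\beta\in[\frac12,2]$ and $M>0$ there exists $C$ such that every
flow with $\sup_t\|u(t)\|_{C^\beta}\leq M$ satisfies
$\cT(u,\Pe)\geq C^{-1}E_\beta(\Pe)$ for all $\Pe\geq C$.
\end{theo}

For $\beta=2$ the second part says that the effective diffusivity of a smooth
flow, chaotic or not, stays bounded away from zero as $\kappa\to0$. Hence
smooth flows cannot improve on the Jones--Young law by more than its
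logarithm. We do not know whether that logarithm is unavoidable, nor whether
the second part is sharp for $1\leq\beta\leq2$.

\smallsection{Axially invariant flows}
The simplest secondary flows do not depend on $z$, and they fall far short of
the optimum. We show in Proposition~\ref{p:axial} that steady flows of this
kind with bounded dissipation satisfy $\cT\geq c\,\Pe^{4/9}$. The dependence
of our flows on all three variables is therefore necessary.

\section{Preliminaries}

This section introduces coordinates near the wall, two estimates for the cell
problem, and the explicit flows from which the construction starts.

\smallsection{Notation}
We write $\TT=\RR/2\pi\ZZ$ and $\|f\|=\langle|f|^2\rangle^{1/2}$. Functions on
$\Omega$ are periodic in $z$. The expression $U\cdot\nabla\Theta$ denotes the
derivative of $\Theta$ along $U$, in any coordinates. We fix a smooth
nondecreasing function $\zeta$ equal to $0$ near $(-\infty,0]$ and to $1$ near
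$[1,\infty)$.

\subsection{Coordinates near the wall}
We call $(s,y)\in\TT\times[0,y_*]$ \emph{collar coordinates} if they are
smooth coordinates near $\partial\Sigma=\{y=0\}$ in which the area element is
$ds\,dy$. They exist: if the area element is $J\,ds\,d\tilde y$, put
$y=\int_0^{\tilde y}J$. In the coordinates $x=(z,s,y)$ the divergence has its
usual form, and Sobolev and H\"older norms are equivalent to the Euclidean
ones. By $\{y\geq\delta\}$ we mean the complement of the layer $\{y<\delta\}$
in the whole pipe. Hardy's inequality gives, for any flow,
\begin{equation}\label{e:hardy}
\|y^{-1}u\,\mathbf 1_{y<y_*}\|\leq C\|\nabla u\| .
\end{equation}

For a diffeomorphism $\Phi$ with Jacobian $J>0$ we put
$\Phi_\sharp U:=(J^{-1}D\Phi\,U)\circ\Phi^{-1}$. If $U$ is divergence free
then so is $\Phi_\sharp U$, and
\begin{equation}\label{e:push}
\Phi_\sharp U\cdot\nabla(\Theta\circ\Phi^{-1})
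=(J^{-1}\,U\cdot\nabla\Theta)\circ\Phi^{-1}.
\end{equation}
We say that $\Phi$ \emph{carries} $(U,\Theta)$ to
$(\Phi_\sharp U,\Theta\circ\Phi^{-1})$.

\subsection{The cell problem}
Since $u$ is bounded and $\langle1-u_z\rangle=0$, the problem \eqref{e:cell}
has a weak solution, unique up to a constant. If $u$ is independent of $t$ or
of $z$, then so is $\chi$. The following lemma is an elementary form of the
variational principles of Avellaneda--Majda \cite{AM} and
Fannjiang--Papanicolaou \cite{FP}; see also \cite[\S2]{To}.

\begin{lemm}\label{l:cell}
1. For any flow and any $\varphi\in H^1$ independent of $t$,
\begin{equation}\label{e:lower}
|\langle(1-u_z)\varphi\rangle|\leq|\langle\varphi u\cdot\nabla\chi\rangle|
+\kappa\|\nabla\varphi\|\sqrt\cT .
\end{equation}

2. Let $u$ be a steady flow, $\eta\in H^1$, and
$g:=u\cdot\nabla(z+\eta)-1$. If
$|\langle g\varphi\rangle|\leq R\|\nabla\varphi\|$ for all $\varphi\in H^1$,
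then
\begin{equation}\label{e:upper}
\sqrt\cT\leq2\|\nabla\eta\|+R\,\Pe .
\end{equation}
\end{lemm}
\begin{proof}
Testing \eqref{e:cell} with $\varphi$ gives
$\kappa\langle\nabla\chi\cdot\nabla\varphi\rangle
=\langle(u\cdot\nabla\chi+u_z-1)\varphi\rangle$, which implies
\eqref{e:lower}. For $\varphi=\chi-\eta$ the right-hand side equals
$\langle(u\cdot\nabla\varphi+g)\varphi\rangle=\langle g\varphi\rangle$. Hence
$\|\nabla\varphi\|\leq\|\nabla\eta\|+R/\kappa$, and \eqref{e:upper} follows.
\end{proof}

\noindent\textbf{Remark.} Suppose that $u$ in part 2 vanishes near the wall.
Its mollifications are then smooth steady flows with no larger dissipation.
They converge to $u$ uniformly, so by the Poincar\'e inequality they satisfy
the hypothesis with the same $\eta$ and with $R+o(1)$ in place of $R$.

\subsection{Rolls}
We call $(u,\eta)$ an \emph{exact pair} on an open set if $u$ and $\eta$ are
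continuous and locally in $H^1$, $\Div u=0$, and \eqref{e:exact} holds almost
everywhere.

For an integer $k\geq1$, a number $\mu>0$ and a profile $A(y)$, the
\emph{roll} $\cR(k,\mu,A)$ is the pair
\[
u=2\mu\big(A\cos ks\,\partial_y-k^{-1}A'\sin ks\,\partial_s\big),\qquad
\eta=\mu^{-1}A\cos ks .
\]
It satisfies
\begin{equation}\label{e:roll}
\Div u=0,\qquad u\cdot\nabla(z+\eta)=(A^2)' .
\end{equation}
In particular $\cR(k,\mu):=\cR(k,\mu,\sqrt y)$ is exact in $\{y>0\}$. For an
integer $n\geq1$, the rescaling
\begin{equation}\label{e:scale}
\big(u(x),\eta(x)\big)\longmapsto\big(u(nx),n^{-1}\eta(nx)\big)
\end{equation}
preserves exactness and takes $\cR(k,\mu)$ to $\cR(nk,\mu\sqrt n)$.

\section{Refinement of rolls}\label{s:ref}

Here we join a roll to a finer one without losing exactness. This is the main
step of the construction.

\begin{prop}\label{p:ref}
Fix $\beta\in(0,1)$ and $\ell>0$. There exist an integer $N\geq3$ and
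constants $\eps_0\in(0,1)$, $C$ with the following property. For each
$\eps\in(0,\eps_0]$ there is an exact pair $(u^\eps,\eta^\eps)$ on
$\TT^2\times(0,\infty)$ such that
\[
(u^\eps,\eta^\eps)=\begin{cases}
\cR(1,\eps),&y\geq\ell,\\
\cR(N,\eps N^{1/2-\beta}),&y\leq2\ell/N,
\end{cases}
\]
and, on $K:=\TT^2\times[\ell/N,2\ell]$,
\[
\|u^\eps\|_{C^\beta(K)}+\|u^\eps\|_{H^1(K)}\leq C\eps,\qquad
\|\eta^\eps\|_{H^1(K)}\leq C/\eps .
\]
\end{prop}

We begin with a smooth model on $\TT^2_{z,s}\times\RR_t$. In this section $t$
is a spatial variable, which will later be traded for $y$.

\begin{lemm}\label{l:model}
There exist $N\geq3$, numbers $t_-<t_+$, a smooth divergence free field $U$
and a smooth function $\Theta$ on $\TT^2\times\RR$ such that, with
$\rho:=U\cdot\nabla\Theta$:

1. We have $\rho>0$ outside of a finite set $\cZ\subset\{t_-<t<t_+\}$. Each
point of $\cZ$ is a nondegenerate critical point of $\Theta$, and near it
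there are affine coordinates in which $U$ is the Euclidean gradient of
$\Theta$.

2. The component $U_z$ has mean zero on each torus $\{t={\rm const}\}$, and it
vanishes for $t\notin(t_-,t_+)$.

3. Let $\lambda(t)$ be the mean of $U_t\Theta$ over $\TT^2$. Then
\[
\lambda(-\infty)=0,\quad\lambda(t_-)\geq2\ell/N,\quad\lambda(t_+)=\ell,\quad
\lambda(+\infty)=\infty,
\]
and $\rho=\lambda'(t)$ for $t\notin(t_-,t_+)$. The map
$(z,s,t)\mapsto(z,s,\lambda(t))$ carries $(U,\Theta)$ to $\cR(1,1)$ on
$\{t\geq t_+\}$, and to $\cR(N,N^{1/2-\beta})$ on $\{t\leq t_-\}$.
\end{lemm}
\begin{proof}
We use three modes, with angles and directions
\[
(\phi_0,\phi_1,\phi_2)=(s,z,Ns),\qquad
(e_0,e_1,e_2)=(\partial_s,\partial_z,N^{-1}\partial_s).
\]
For profiles $a_j(t),A_j(t)$ put
\[
U=\sum_j\big(a_j\cos\phi_j\,\partial_t-a_j'\sin\phi_j\,e_j\big),\qquad
\Theta=\sum_jA_j\cos\phi_j .
\]
Then $\Div U=0$ and $\lambda=\frac12\sum_ja_jA_j$. The profiles of modes $0$
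and $2$ will have disjoint supports, so that
\begin{equation}\label{e:rho}
\rho=\sum_ja_j'A_j\sin^2\phi_j
+\Big(\sum_ja_j\cos\phi_j\Big)\Big(\sum_jA_j'\cos\phi_j\Big).
\end{equation}
The number $N$ enters this formula only through the angle $\phi_2$.

Let $L\geq2$ be large and $(p_0,p_1,p_2)=(2,1,\frac12)$. Define
\begin{gather*}
b_0=e^{2t-L},\qquad b_1=e^t,\qquad b_2=e^{(t-L)/2},\\
a_0=\zeta(t)b_0,\qquad a_1=\zeta(2L+1-|t|)b_1,\qquad a_2=\zeta(-t)b_2,\qquad
A_j=a_j/p_j .
\end{gather*}
Where every cutoff is locally equal to $0$ or $1$ we have $A_j'=a_j$ and
$a_j'A_j=a_j^2$. There
\begin{equation}\label{e:squares}
\rho=\sum_ja_j^2\sin^2\phi_j+\Big(\sum_ja_j\cos\phi_j\Big)^2 .
\end{equation}
The cutoffs vary only on $[2L,2L+1]$, $[-1,1]$ and $[-2L-1,-2L]$. Since
$b_0/b_1=e^{t-L}$ and $b_2/b_1=e^{-(t+L)/2}$, these intervals are dominated by
the uncut modes $j=0,1,2$ respectively, and \eqref{e:rho} gives
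$\rho=b_j^2(1+\mathcal O(e^{-L/2}))$ on them. We fix $L$, independently of
$N$, so that this is positive.

By \eqref{e:squares}, $\rho$ can then vanish only where two modes $i,j$ are
present with $a_i=a_j$, that is for $t=\pm L$, and where
$\cos\phi_i=-\cos\phi_j=\pm1$. This is a finite set $\cZ$. Near each of its
points
\[
U=(\partial_t\Theta)\partial_t+p_i^2(e_i\Theta)e_i+p_j^2(e_j\Theta)e_j .
\]
So $U$ is the gradient of $\Theta$ for the constant metric in which
$\partial_t,p_ie_i,p_je_j$ are orthonormal. At the point itself $d\Theta=0$,
and the Hessian in the frame $\partial_t,e_i,e_j$ is diagonal with the nonzero
entries $\pm(p_i-p_j)a_i$, $\mp A_i$, $\pm A_j$.

Put $t_+=2L+1$, $t_-=-2L-2$, $\mu=N^{1/2-\beta}$ and
$\gamma=c_0\min(\mu,\mu^{-1})$, where $c_0=\frac14b_2(-2L-1)$. For
$t\leq-2L-1$ only mode $2$ is present. We redefine $a_2,A_2$ there, keeping
them smooth with positive derivatives, so that
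\[
a_2=2\mu\gamma\,e^{t-t_-},\qquad A_2=\mu^{-1}\gamma\,e^{t-t_-}
\qquad\text{for }t\leq t_- .
\]
This is possible because the prescribed values at $t_-$ are smaller than the
values at $-2L-1$. By \eqref{e:rho}, $\rho$ stays positive. Parts 1 and 2 are
now proved.

On the half-lines $t\geq t_+$ and $t\leq t_-$ we have $\rho=\lambda'$, and
\[
(a_0,A_0)=(2\sqrt\lambda,\sqrt\lambda),\qquad
(a_2,A_2)=(2\mu\sqrt\lambda,\mu^{-1}\sqrt\lambda),
\]
respectively. Hence the substitution $y=\lambda(t)$ carries $(U,\Theta)$ to
the stated rolls. The number $\lambda(t_+)$ is independent of $N$, while
$\lambda(t_-)=c_0^2N^{-|1-2\beta|}$. As $|1-2\beta|<1$, we can fix $N$ so
large that $\lambda(t_-)\geq2\lambda(t_+)/N$. Finally we multiply $U$ and
$\Theta$ by the same positive constant to obtain $\lambda(t_+)=\ell$. The
other properties are unaffected.
\end{proof}

Next we remove the zeros of $\rho$, at the price of point singularities.

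\begin{lemm}\label{l:surg}
The pair $(U,\Theta)$ can be modified in arbitrarily small balls around the
points of $\cZ$ so that the following holds. Both $U$ and $\Theta$ are
continuous, locally in $H^1$, and smooth away from $\cZ$. The field $U$ is
divergence free and locally in $C^\beta$. The function
$\rho=U\cdot\nabla\Theta$ extends smoothly across $\cZ$ and is positive
everywhere.
\end{lemm}
\begin{proof}
We work near $q\in\cZ$, in the affine coordinates of Lemma~\ref{l:model}
centered at $q$, with polar coordinates $r\omega$. Since $U=\nabla\Theta$ is
divergence free, $\Theta=\Theta(q)+Q+\mathcal O(r^3)$, where
$Q=r^2H(\omega)$ is a nondegenerate harmonic quadratic form. Thus
\[
\Delta_\omega H=-6H,\qquad
4H^2+|\nabla_\omega H|^2=r^{-2}|\nabla Q|^2>0 .
\]

We first make the pair quadratic near $q$. By the Poincar\'e lemma,
$U=\nabla Q+\curl W$ with $W$ smooth and $W=\mathcal O(r^3)$. Multiply $W$ and
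$\Theta-\Theta(q)-Q$ by $\zeta(r/r_1-1)$. Nothing changes for $r\geq2r_1$, and
the new pair satisfies $\rho=|\nabla Q|^2+\mathcal O(r^3)$ uniformly in $r_1$.
For small $r_1$ we therefore still have $\rho>0$ when $r>0$. Now
$(U,\Theta)=(\nabla Q,\Theta(q)+Q)$ for $r\leq r_1$.

We next change the homogeneity. For $0<r\leq r_1$ consider
\[
U=6h(r)r^{-2}H\,\omega+h'(r)r^{-1}\nabla_\omega H,\qquad
\Theta=\Theta(q)+g(r)H .
\]
For any $h$ and $g$ we have $\Div U=0$ and
\[
\rho=r^{-2}\big(6hg'H^2+h'g\,|\nabla_\omega H|^2\big).
\]
The choice $h=r^3/3$, $g=r^2$ gives the quadratic pair. We take smooth $h,g$
with positive derivatives which agree with this choice near $r_1$, and which
equal $cr^{2+\beta}$, $cr^{1-\beta}$ near $0$ for a small $c>0$. Then $\rho>0$,
and near $q$ it is a smooth positive function $\rho_*(\omega)$ of the angle
alone.

Finally we carry the pair by the radial map
\[
r\omega\longmapsto
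r\big((1-\tilde\zeta)\,c'\rho_*(\omega)^{1/3}+\tilde\zeta\big)\,\omega,
\qquad\tilde\zeta=\zeta(r/r_2-1),
\]
where $r_2$ is small and $0<c'\rho_*^{1/3}\leq1$. This is a diffeomorphism of
the punctured ball, equal to the identity for $r\geq2r_2$, with Jacobian
$c'^3\rho_*$ near $q$. By \eqref{e:push} the new $\rho$ is positive, and
constant near $q$. Near $q$ the new $U$ and $\Theta-\Theta(q)$ are homogeneous
of degrees $\beta$ and $1-\beta$. Hence they are continuous and in $H^1$,
$U\in C^\beta$, and $\Div U=0$ also across $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ref}]
Let $(U,\Theta)$ be given by Lemma~\ref{l:surg}, with the balls disjoint and
contained in $\{t_-<t<t_+\}$. Choose a smooth function $\sigma$ such that
$\sigma-z$ is periodic and supported in these balls, and $d\sigma=0$ near
$\cZ$. For this it suffices to subtract from $z$ the functions $z-z(q)$,
$q\in\cZ$, multiplied by cutoffs. Then
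\[
\rho_\eps:=U\cdot\nabla(\Theta+\eps\sigma)=\rho+\eps\,U\cdot\nabla\sigma
\]
is smooth in all variables, including $\eps$. It equals $\lambda'(t)$ for
$t\notin(t_-,t_+)$, and it is positive for $0\leq\eps\leq\eps_0$ if $\eps_0$
is small.

Let $\bar\rho_\eps(s,t)$ be the mean of $\rho_\eps$ in $z$, and let
$\hat\rho_\eps(t)$ be its mean in $(z,s)$. We claim that
\begin{equation}\label{e:mass}
\int_{t_-}^{t_+}\hat\rho_\eps\,dt=\lambda(t_+)-\lambda(t_-).
\end{equation}
Indeed, write
$\rho_\eps=\Div\big((\Theta+\eps(\sigma-z))U\big)+\eps U_z$. The divergence
contributes the right-hand side of \eqref{e:mass}. The integral of $U_z$
vanishes for the model of Lemma~\ref{l:model}. Lemma~\ref{l:surg} changed $U$
by divergence free fields supported in balls, and such fields have integral
zero. This proves the claim.

Define
\[
\Phi_\eps(z,s,t):=\Big(
\int_0^z\frac{\rho_\eps(z',s,t)}{\bar\rho_\eps(s,t)}\,dz',\
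\int_0^s\frac{\bar\rho_\eps(s',t)}{\hat\rho_\eps(t)}\,ds',\
\int_{-\infty}^t\hat\rho_\eps(t')\,dt'\Big).
\]
This map is triangular with positive diagonal derivatives. It is a
diffeomorphism $\TT^2\times\RR\to\TT^2\times(0,\infty)$ with Jacobian
$\rho_\eps$, and its first component differs from $z$ by a periodic function.
By \eqref{e:mass} it equals $(z,s,\lambda(t))$ for $t\notin(t_-,t_+)$. We put
\[
u^\eps:=\eps\,(\Phi_\eps)_\sharp U,\qquad
z+\eta^\eps:=(\sigma+\eps^{-1}\Theta)\circ\Phi_\eps^{-1}.
\]
By \eqref{e:push} this is an exact pair. By part 3 of Lemma~\ref{l:model} it
equals the stated rolls for $y\geq\ell$ and for $y\leq2\ell/N$. The estimates
hold because $\Phi_\eps$ and its inverse depend smoothly on
$\eps\in[0,\eps_0]$, and $\Phi_\eps^{-1}(K)$ is a fixed compact set.
\end{proof}

\section{Construction of flows in the pipe}\label{s:pipe}

We now attach rolls to an axial flow in the interior of the pipe, and then
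refine them repeatedly using \S\ref{s:ref}.

Suppose that collar coordinates and a number $0<\ell\leq y_*/4$ are given. A
\emph{core of order} $m\in\{1,2,\dots\}$ is a triple $(w,v,\eta_\circ)$ of
smooth objects on the open set $\Sigma$. Here $w\in C_c^\infty(\Sigma)$,
$\langle w\rangle=1$, $v$ is a divergence free planar field, and
\[
w+v\cdot\nabla\eta_\circ=1\ \text{ in }\Sigma,\qquad
w=0\ \text{ and }\ (v,\eta_\circ)=\cR(m,1)\ \text{ in }\{y\leq2\ell/m\}.
\]
Its \emph{size} is the sum of the $H^1$ norms of $v$ and $\eta_\circ$ on
$\{y\geq\ell/m\}$.

When much power is available we use plug flow away from a thin layer. Fix a
smooth function $A_1$ on $(0,\infty)$, equal to $\sqrt y$ for $y\leq2\ell$ and
to $0$ for $y\geq3\ell$. Put $A_m(y)=m^{-1/2}A_1(my)$ and
\begin{equation}\label{e:thin}
w=1-(A_m^2)',\qquad(v,\eta_\circ)=\cR(m,1,A_m),
\end{equation}
extended by $(1,0,0)$ outside of the collar. By \eqref{e:roll} this is a core
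of order $m$. On the layer $\ell/m\leq y\leq3\ell/m$ we have
$|\nabla v|+|\nabla\eta_\circ|\leq C\sqrt m$ and $|\nabla w|\leq Cm$. So the
size of this core is bounded uniformly in $m$, and $\|\nabla w\|^2\leq Cm$.

When little power is available we need $w$ to be close to $w_{\rm P}$. In fact
any profile can be used.

\begin{lemm}\label{l:core}
Let $w\in C_c^\infty(\Sigma)$ and $\langle w\rangle=1$. Then, for suitable
collar coordinates and $\ell$, there is a core of order $1$ of the form
$(w,v,\eta_\circ)$.
\end{lemm}
\begin{proof}
Put $f=1-w$, so that $\int f=0$ and $f=1$ near $\partial\Sigma$. Denote the
area form by $d\mathcal A$. We first identify $\overline\Sigma$ with the closed
unit disc, by a diffeomorphism, in such a way that
\begin{equation}\label{e:nested}
f(0)<0,\qquad\int_{|x|<r}f\,d\mathcal A<0\quad\text{for }0<r<1 .
\end{equation}
Take a closed disc $B\subset\{f<0\}$, and a smooth closed disc
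$B'\subset\Sigma$ with $\supp w$ in its interior. Put
$\delta=\min(-\int_Bf,\int_{\Sigma\setminus B'}f)>0$. Choose finitely many
disjoint closed discs in $\{f<0\}$, one of them containing $B$ in its interior,
which carry all but less than $\delta$ of the mass of $f_-$. Joining them by
thin bands gives a smooth closed disc $B''$ with
\[
B\Subset B''\Subset B',\qquad\int_{B''}f_+<\delta,\qquad
\int_{\Sigma\setminus B''}f_-<\delta .
\]
Choose the diffeomorphism so that $B,B'',B'$ become discs centered at $0$. If
$\{|x|<r\}\subset B''$, then \eqref{e:nested} follows from $f|_B<0$ and the
bound on $f_+$. Otherwise $\int_{|x|>r}f>0$, by $f|_{\Sigma\setminus B'}=1$
and the bound on $f_-$, and this also gives \eqref{e:nested}.

In polar coordinates write $f\,d\mathcal A=n(r,\vartheta)\,dr\wedge d\vartheta$,
and put
\[
a=-\int_0^rn\,dr',\qquad\tilde a=\int_r^1n\,dr' .
\]
These two functions have the same mean $F(r)$ in $\vartheta$, and $F>0$ on
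$(0,1)$ by \eqref{e:nested}. Also $a>0$ for small $r>0$, and $\tilde a>0$ for
$r<1$ close to $1$. A convex combination of $a,F,\tilde a$, with coefficients
depending on $r$, therefore gives a function $b>0$ with mean $F$ which equals
$a$ near $r=0$ and $\tilde a$ near $r=1$. The function
$h=\int_0^\vartheta(a-b)\,d\vartheta'$ is periodic in $\vartheta$, and
$\partial_rh=0$ near $r=0$ and near $r=1$. The one-form
\[
\alpha:=-a\,d\vartheta+dh=-b\,d\vartheta+\partial_rh\,dr
\]
satisfies $d\alpha=f\,d\mathcal A$.

Let $S$ be the $\TT$-valued first integral of $d\vartheta/dr=\partial_rh/b$
which equals $\vartheta$ for small $r$. Then $\partial_\vartheta S>0$ and
$\alpha=-Y\,dS$, where $Y:=b/\partial_\vartheta S>0$. Hence
$dS\wedge dY=f\,d\mathcal A$. Near $r=1$ the function $S$ depends on
$\vartheta$ alone, $Y$ vanishes simply at $r=1$, and $f=1$. So $(s,y)=(S,Y)$
are collar coordinates there. Near the origin $S=\vartheta$, and $Y/r^2$ is a
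smooth positive function on the disc. Consequently
\[
\psi:=2\sqrt Y\sin S,\qquad\eta_\circ:=\sqrt Y\cos S
\]
are smooth in $\Sigma$, and $d\psi\wedge d\eta_\circ=dS\wedge dY$. Define the
divergence free field $v$ by
$(v\cdot\nabla\varphi)\,d\mathcal A=d\psi\wedge d\varphi$ for all $\varphi$.
Then $v\cdot\nabla\eta_\circ=f$, and $(v,\eta_\circ)=\cR(1,1)$ near the
boundary. It remains to take $\ell$ small.
\end{proof}

Fix $\beta\in(0,1)$ and a core of order $m$, and let $N,\eps_0$ be given by
Proposition~\ref{p:ref}. For $0<\eps\leq\eps_0$ and $j\geq0$ put
\begin{equation}\label{e:param}
k_j=mN^j,\qquad y_j=\ell/k_j,\qquad\eps_j=\eps N^{-j\beta},\qquad
\mu_j=\eps_j\sqrt{k_j}.
\end{equation}
We define a pair, $2\pi$-periodic in $z$, by
\begin{equation}\label{e:flow}
(u,\eta)=\begin{cases}
\big(we_z+\mu_0v,\ \mu_0^{-1}\eta_\circ\big),&y\geq y_0,\\[2pt]
\big(u^{\eps_j}(k_jx),\ k_j^{-1}\eta^{\eps_j}(k_jx)\big),
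&y_{j+1}\leq y\leq2y_j .
\end{cases}
\end{equation}
The regions overlap on the layers $y_j\leq y\leq2y_j$. By \eqref{e:scale}, both
formulas give $\cR(k_j,\mu_j)$ there. Thus $(u,\eta)$ is an exact pair in the
open pipe.

To stop the refinement after $J\geq0$ steps, put
$B_J(y)=\sqrt y\,\zeta(y/y_J-1)$ and
\[
(u_J,\eta_J)=\begin{cases}
(u,\eta),&y\geq2y_J,\\
\cR(k_J,\mu_J,B_J),&y\leq2y_J .
\end{cases}
\]
The next proposition collects the estimates. Its constants depend only on
$\Sigma$, $\beta$, the collar coordinates, $\ell$, and a bound on the size of
the core.

\begin{prop}\label{p:flows}
For each $J\geq0$, $u_J$ is a steady flow vanishing near the wall, and
\begin{gather}
\|\nabla(u_J-we_z)\|^2\leq C\sum_{j=0}^J\mu_j^2,\label{e:cost}\\
\cT(u_J,\Pe)\leq C\Big(\sum_{j=0}^J\mu_j^{-2}+\Pe^2k_J^{-3}\Big).
\label{e:disp}
\end{gather}
The bound \eqref{e:disp} also holds for sufficiently fine mollifications of
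$u_J$. Moreover, $u$ is a steady flow of class $C^\beta$, and $\cT(u,\Pe)$ is
bounded by the right-hand side of \eqref{e:disp} for every $J$.
\end{prop}
\begin{proof}
By Proposition~\ref{p:ref} and scaling, the layer $y_{j+1}\leq y\leq2y_j$
contributes at most $C\eps_j^2k_j=C\mu_j^2$ to $\|\nabla u\|^2$, and at most
$C\mu_j^{-2}$ to $\|\nabla\eta\|^2$. The core satisfies the same bounds with
$j=0$, once $we_z$ is subtracted. The cut off roll satisfies them with $j=J$.
This gives \eqref{e:cost} and
\[
\|\nabla\eta_J\|^2\leq C\sum_{j=0}^J\mu_j^{-2}.
\]
By \eqref{e:roll},
\[
g:=u_J\cdot\nabla(z+\eta_J)-1=\partial_yG,\qquad
G:=(B_J^2-y)\mathbf 1_{y\leq2y_J}.
\]
The function $G$ is smooth, vanishes on the wall, and is $\mathcal O(y_J)$.
Hence $|\langle g\varphi\rangle|\leq Ck_J^{-3/2}\|\nabla\varphi\|$. Taking
$\varphi=1$ shows that $u_J$ has mean axial velocity $1$, so it is a flow. Now
\eqref{e:disp} follows from \eqref{e:upper}, and the statement on
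mollifications from the remark after Lemma~\ref{l:cell}.

We turn to $u$. On the $j$th layer $|u|\leq C\eps_j$, and the $C^\beta$
seminorm of $u$ is at most $C\eps_jk_j^\beta=C\eps m^\beta$. In particular
$|u|\leq Cm^\beta y^\beta$ near the wall. Two points near the wall at heights
$y'\leq y$ either lie in a common layer, or satisfy $y-y'\geq y/2$. Hence
$u\in C^\beta$. As $u_J\to u$ uniformly, $u$ is a flow.

We apply \eqref{e:upper} to $u$ with the function $\eta_J$. The error
$g=u\cdot\nabla(z+\eta_J)-1$ is supported in $\{y\leq2y_J\}$. It is bounded
uniformly in $J$, since $\eta_J=0$ for $y\leq y_J$, while
$|u|\,|\nabla\eta_J|\leq C$ for $y_J\leq y\leq2y_J$. It has mean zero because
$u$ is a flow, and it has period $2\pi/k_J$ in both $z$ and $s$. So it has mean
zero on each box of dimensions $2\pi/k_J\times2\pi/k_J\times2y_J$ adjacent to
the wall. The Poincar\'e inequality on these boxes gives
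\[
|\langle g\varphi\rangle|\leq Ck_J^{-1}\|g\|\,\|\nabla\varphi\|
\leq Ck_J^{-3/2}\|\nabla\varphi\|,
\]
and the last assertion follows.
\end{proof}

\section{Optimal dispersion at a given power}

We prove the two bounds of Theorem~\ref{t:1} separately, and then discuss
axially invariant flows. In the proof of the theorem, constants depend only on
$\Sigma$ and $P_0$.

\begin{proof}[Proof of the upper bound in Theorem \ref{t:1}]
Take $\beta=\frac12$ in \S\ref{s:pipe}, so that $\mu_j^2=\eps^2m$ for all $j$.
We use either one of the cores \eqref{e:thin} or a fixed core from
Lemma~\ref{l:core}. Let $0<\eps_*\leq\eps_0$. We claim that for each $\Pe>0$
there is a steady flow $\tilde u$, vanishing near the wall, with
\begin{equation}\label{e:claim}
\|\nabla(\tilde u-we_z)\|^2\leq C\eps_*^2m,\qquad
\cT(\tilde u,\Pe)\leq\frac C{\eps_*^2m}\log^2\Big(1+\frac{\Pe}m\Big).
\end{equation}

If $\Pe\geq m$, take $\tilde u=u_J$ with
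\[
J=\big\lceil\tfrac23\log_N(\Pe/m)\big\rceil,\qquad
\eps^2=\eps_*^2/(J+1).
\]
Then $\sum\mu_j^2=\eps_*^2m$, $\sum\mu_j^{-2}=(J+1)^2/(\eps_*^2m)$ and
$\Pe^2k_J^{-3}\leq1/m$. Since $J+1\leq C\log(1+\Pe/m)$, the claim follows from
Proposition~\ref{p:flows}.

If $\Pe<m$, take $\tilde u=we_z$ and use \eqref{e:upper} with $\eta=0$ and
$g=w-1$. We can take $R=Cm^{-3/2}$. For \eqref{e:thin} this holds because
$g=-(A_m^2)'$, and for a fixed core it is the Poincar\'e inequality. Hence
$\cT\leq C\Pe^2m^{-3}$, which again gives \eqref{e:claim}.

Now use the cores \eqref{e:thin} with $\eps_*=\eps_0$. Then
$\cP(\tilde u)\leq\|\nabla\tilde u\|^2\leq C_1m$ for some $C_1=C_1(\Sigma)$.
For $P\geq C_1$ the choice $m=\lfloor P/C_1\rfloor$ proves the upper bound.

For $P_0\leq P<C_1$, choose $w\in C_c^\infty(\Sigma)$ with
$\langle w\rangle=1$ and $\|\nabla(w-w_{\rm P})\|^2\leq P_0/4$. Use the core of
Lemma~\ref{l:core}, and take $\eps_*$ so small that the first bound in
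\eqref{e:claim} is at most $P_0/4$. Then $\cP(\tilde u)\leq P_0$ by
\eqref{e:P}, and \eqref{e:claim} with $m=1$ is the required estimate.

In all cases mollification makes $\tilde u$ smooth, does not increase
$\cP(\tilde u)$, and preserves the bound on $\cT$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:1}]
Let $\cP(u)\leq P$, so that $\|\nabla u\|^2\leq CP$. The mean $\bar u(y)$ of
$u_z$ over $t,z,s$ vanishes at $y=0$, and hence $|\bar u(y)|\leq C\sqrt{Py}$.
Thus $\bar u\leq\frac12$ for $y\leq Y:=c/P$, where $c$ is small and
$Y\leq y_*$. For $0<\delta\leq Y$ put
\begin{equation}\label{e:test}
\varphi=\Big(\frac1{y+\delta}-\frac1{Y+\delta}\Big)\mathbf 1_{y\leq Y}.
\end{equation}
Since $Y/\delta\geq1$, we have
\[
\langle(1-u_z)\varphi\rangle\geq
c\Big(\log\Big(1+\frac Y\delta\Big)-\frac Y{Y+\delta}\Big)
\geq c'\log\Big(1+\frac Y\delta\Big).
\]
Also $\|\varphi u\|\leq C\sqrt P$ by \eqref{e:hardy}, and
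$\|\nabla\varphi\|\leq C\delta^{-3/2}$. Put $X=\Pe/P$ and choose
$\delta=Y\min(1,X^{-2/3})$. Then
$\kappa\delta^{-3/2}\leq C\sqrt P\max(1,X^{-1})$, and \eqref{e:lower} gives
\[
\sqrt{P\,\cT}\geq c\min(1,X)\log\big(1+\max(1,X^{2/3})\big)
\geq c'\log(1+X).\qedhere
\]
\end{proof}

\begin{prop}\label{p:axial}
For each $P>0$ there exists $C$ such that every steady flow independent of $z$
with $\cP(u)\leq P$ satisfies $\cT(u,\Pe)\geq C^{-1}\Pe^{4/9}$ for $\Pe\geq C$.
\end{prop}
\begin{proof}
We have $u=we_z+\nabla^\perp\psi$, where $w\in H^1_0(\Sigma)$ and
$\psi\in H^2_0(\Sigma)$ have norms bounded in terms of $P$. For small $h>0$ put
\[
F(r)=(1-|r|/h)_+,\qquad G(r)=\int_0^rF,\qquad Z=(1-2|w|)_+,\qquad
\varphi=F(\psi)Z .
\]
The corrector $\chi$ is independent of $z$. Since $ZG(\psi)\in H^1_0$ and
$|G|\leq h$,
\[
|\langle\varphi u\cdot\nabla\chi\rangle|
=|\langle G(\psi)\nabla^\perp Z\cdot\nabla\chi\rangle|\leq Ch\sqrt\cT .
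\]
If $\psi_h$ is the truncation of $\psi$ to $[-h,h]$, then
$\|\nabla\psi_h\|^2=-\langle\psi_h\Delta\psi\rangle\leq Ch$. Therefore
$\|\nabla\varphi\|\leq Ch^{-1/2}$.

The boundary conditions give $\int_{y<\delta}\psi^2\leq C\delta^4$ and
$\int_{y<\delta}w^2\leq C\delta^2$. Take $\delta=ch^{2/3}$ with $c$ small. By
Chebyshev's inequality, $|\psi|\leq h/2$ and $|w|\leq\frac14$ on at least half
of the layer $\{y<\delta\}$. As $\varphi\geq0$, and $w\leq\frac12$ where
$\varphi>0$, it follows that $\langle(1-w)\varphi\rangle\geq c'h^{2/3}$. Now
\eqref{e:lower} gives $h^{2/3}\leq C(h+\kappa h^{-1/2})\sqrt\cT$, and we take
$h=\kappa^{2/3}$.
\end{proof}

\section{Optimal dispersion for H\"older continuous flows}

It remains to prove Theorem~\ref{t:2}. The first part uses the flow
\eqref{e:flow} with all of its generations. For $\beta>1$ the second part needs
one more observation: the linear part of the velocity near the wall can be
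eliminated from \eqref{e:lower} by a moment condition on the test function.

\begin{proof}[Proof of Theorem \ref{t:2}]
1. Let $u\in C^\beta$ be the flow \eqref{e:flow} built from the core
\eqref{e:thin} with $m=1$ and $\eps=\eps_0$. By Proposition~\ref{p:flows} and
\eqref{e:param}, for every $J\geq0$,
\[
\cT(u,\Pe)\leq C\Big(\sum_{j=0}^JN^{(2\beta-1)j}+\Pe^2N^{-3J}\Big).
\]
For $\beta<\frac12$ we let $J\to\infty$. For $\beta\geq\frac12$ we take
$J=\lceil(\beta+1)^{-1}\log_N\Pe\rceil$. In each case the right-hand side is at
most $CE_\beta(\Pe)$.

2. Constants now depend on $\Sigma$, $\beta$ and $M$. We have
$|u|\leq Cy^{\min(\beta,1)}$ in the collar, and we put
$\delta=\kappa^{1/(\beta+1)}$.

For $\beta=\frac12$ use the function \eqref{e:test}, with $Y$ fixed so that
$|u|\leq\frac12$ for $y\leq Y$. For large $\Pe$,
\[
\langle(1-u_z)\varphi\rangle\geq c\log\Pe,\qquad
\|\varphi u\|^2\leq C\log\Pe,\qquad\kappa\|\nabla\varphi\|\leq C .
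\]
So \eqref{e:lower} gives $\cT\geq c\log\Pe$.

For $\frac12<\beta\leq2$, fix $\varphi_0\in C_c^\infty((0,1))$ with
$\int\varphi_0\,dy=1$ and $\int y\varphi_0\,dy=0$. Put
$\varphi=\varphi_0(y/\delta)$. For large $\Pe$,
\begin{equation}\label{e:gain}
\langle(1-u_z)\varphi\rangle\geq c\delta,\qquad
\kappa\|\nabla\varphi\|\leq C\kappa\delta^{-1/2}=C\delta^{\beta+1/2}.
\end{equation}
We claim that there is a periodic divergence free field $V$, supported in
$\{0<y<\delta\}$, such that
\begin{equation}\label{e:V}
|\varphi u-V|\leq C\delta^\beta .
\end{equation}
For $\beta\leq1$ take $V=0$. For $\beta>1$ write $u=(u',u_y)$ in the
coordinates $(z,s,y)$. Incompressibility and the no-slip condition imply that
$\partial_yu_y=0$ on the wall. Hence
\[
u'=y\,\tau(t,z,s)+\mathcal O(y^\beta),\qquad u_y=\mathcal O(y^\beta),
\]
where $\tau$ is bounded in $C^{\beta-1}$ as a function of $(z,s)$. Its
mollification $\tau_\delta$ in $(z,s)$ at scale $\delta$ satisfies
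$|\tau-\tau_\delta|\leq C\delta^{\beta-1}$ and
$|\nabla\tau_\delta|\leq C\delta^{\beta-2}$. By the moment condition,
$\Psi(y):=\int_0^yy'\varphi(y')\,dy'$ is supported in $(0,\delta)$, and
$|\Psi|\leq C\delta^2$. The field
\[
V:=\big(\Psi'\tau_\delta,\ -\Psi\Div_{z,s}\tau_\delta\big)
\]
is divergence free and satisfies \eqref{e:V}.

Since $\langle V\cdot\nabla\chi\rangle=0$, we obtain from \eqref{e:V} that
$|\langle\varphi u\cdot\nabla\chi\rangle|\leq C\delta^{\beta+1/2}\sqrt\cT$.
Combining this with \eqref{e:lower} and \eqref{e:gain}, we conclude that
$\cT\geq c\,\delta^{1-2\beta}=c\,\Pe^{(2\beta-1)/(\beta+1)}$.
\end{proof}

\end{document}
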